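# Descent along quotient maps in differential geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that a smooth map between manifolds is an effective epimorphism of derived manifolds if and only if it is a quotient map of topological spaces. Along such a map, for example along any proper surjection, there is effective descent for smooth functions, vector bundles, perfect complexes, coherent sheaves and maps to proper Lie groupoids. This remains true after any derived base change, and no analyticity, flatness or rank condition is needed. For an arbitrary smooth map to $\mathbb R^n$ the derived Amitsur complex is computed: it is concentrated in degree zero and consists of Whitney functions on the image. The descent theorem uses a completion of the Borisov–Kremnizer categories of quasi-coherent sheaves. The completed categories satisfy the same descent, and have direct images with proper support and base change.

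**Contents**

1. Introduction
2. Composite functions
3. Complete quasi-coherent sheaves
4. Descent

## 1 Introduction

The purpose of this paper is to determine along which smooth maps one can glue. Given $f\colon Y\to X$, we ask when functions, vector bundles or coherent sheaves on $X$ are the same as such objects on $Y$ equipped with descent data.

Borisov and Kremnizer [BK17] attached a stable category of bornological modules to every simplicial $C^\infty$-ring. They wanted quasi-coherent and coherent sheaves with the functoriality familiar from algebraic geometry. They left the coherent part for later, and remarked that topologies other than the Zariski topology might work. Ben-Bassat, Kelly and Kremnizer [BKK24] have since shown that simplicial $C^\infty$-rings embed fully faithfully in derived bornological rings, and have established descent for open covers. Open covers take care of the maps that have local sections.

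In algebraic geometry much more is true once fibre products are derived: perfect complexes on Noetherian schemes descend along all proper surjections ([HLP14], [BS17, §11]). The proofs rest on finiteness properties that smooth maps do not have. A fibre of a smooth map can be an arbitrary closed set.

In analysis, descent for functions is known as the composite function problem. Glaeser [Gl63] treated semiproper real analytic maps that are generically submersions. He showed that a function which is a composite at the level of Taylor series is a composite. Bierstone and Milman [BM82] extended this to a large class of analytic maps, and an example of Pawłucki shows that it fails for some others (see [BMP96]). Without analyticity even a smooth homeomorphism can fail descent for ordinary fibre products (Example 1).

We show that with derived fibre products the only obstruction is topological. Let $X$ be a manifold and $Y_\bullet$ the derived Čech nerve of $f$. Our main result, Theorem 4, says that

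$$X=\operatorname{colim}Y_\bullet\quad\Longleftrightarrow\quad f\text{ is a quotient map of topological spaces,}$$

and that in this case vector bundles, perfect complexes and coherent sheaves descend along $f$ and along all its base changes. So the smooth structure of $X$, and all of these categories, can be recovered from any proper surjection onto $X$, however degenerate.

For functions we need no hypothesis on the map. Theorem 1 computes $\operatorname{Tot}C^\infty(Y_\bullet)$ for every smooth map from a manifold to $\mathbb R^n$. If the map is semiproper, the answer is the algebra of Whitney functions on its image. This gives a necessary and sufficient condition for a function to be a composite. The condition involves divided differences rather than Taylor series, so it complements Glaeser's theorem and does not contain it.

Everything rests on one estimate, Proposition 1. A set-theoretic section of $f$, sampled at scale $2^{-t}$, gives an approximate contraction of the Amitsur complex. On the $(k+2)$-nd tensor power these contractions converge in the $C^k$-norm. The dyadic summation is of the kind used in Hairer's reconstruction theorem [Ha14], and the detection of smoothness by divided differences goes back to Whitney [Wh34].

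Since the exponent grows with $k$, we are led to view $\mathbb R^n$ as a formal scheme, the union of the spectra of the Banach algebras $C^k([-k,k]^n)$. This completes the categories of [BK17]. The completion is necessary for descent (Example 2), and it does not change coherent sheaves (Theorem 3). It also carries direct images with proper support satisfying base change (Theorem 2). Our categorical tools are Mathew's descendable algebras [Ma16] and trace class maps as used by Clausen and Scholze [CS22].

We deduce descent for maps to stacks that are locally quotients by linear Lie groups. We do not settle the case of arbitrary Lie groupoids.

The paper is organized as follows. In section 2.1 we construct the contraction, and in section 2.2 we apply it to composite functions. In section 3.1 we define the completed categories, in section 3.2 we construct direct images, and in section 3.3 we study coherent sheaves. In section 4.1 we produce descendable covers, in section 4.2 we prove the main theorem, and in section 4.3 we treat stacks.

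Manifolds are Hausdorff, second countable and of bounded dimension. Complexes are graded homologically, and *$b$-connective* means having no homotopy in degrees $<b$. We write $\operatorname{Tot}$ for the homotopy limit of a cosimplicial object and $\operatorname{Tot}_k$ for its $k$-th stage.

## 2 Composite functions

This section uses only Fréchet spaces and their completed projective tensor product $\widehat\otimes$.

### 2.1 A contraction over all scales

**Definition 1.** Let $E\subset\mathbb R^n$ be compact, and let $A$ be a commutative Banach algebra with a unital homomorphism $\rho\colon C^\infty(\mathbb R^n)\to A$. We say that $A$ *has order $\le k$ and support in $E$* if $\rho$ kills the functions vanishing near $E$, and $\|\rho(a)\|\le C\|a\|_{C^k}$ for compactly supported $a$.

Fix such an $A$. Let $B$ be a commutative Fréchet algebra with elements $f_1,\dots,f_n$. Assume that for each $p\in E$ we have a character $e_p\colon B\to\mathbb R$, and that for one continuous seminorm $q$

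$$e_p(f_i)=p_i,\qquad |e_p(b)|\le q(b).\tag{1}$$

No continuity in $p$ is required. Form the Koszul algebra

$$S=(A\widehat\otimes B)[\xi_1,\dots,\xi_n],\qquad \deg\xi_i=1,\qquad d\xi_i=\rho(x_i)\otimes1-1\otimes f_i .$$

Let $\iota\colon I\to A$ be the homotopy fibre of $A\to S$. Thus $I_{-1}=S_0$, $I_0=A\oplus S_1$, and $I_j=S_{j+1}$ for $j\geq 1$. On $I_0$ we have $d(a,s)=a\cdot1-ds$ and $\iota(a,s)=a$. All terms have the form $A\widehat\otimes V$, and we tensor them by the rule $(A\widehat\otimes V)\otimes_A(A\widehat\otimes V')=A\widehat\otimes V\widehat\otimes V'$.

**Proposition 1.** *The map $\iota^{\otimes(k+2)}\colon I^{\otimes(k+2)}\to A$ has a continuous $A$-linear null-homotopy.*

*Proof.* Put $r=k+2$. Choose a smooth $\chi$ supported in $[-1,1]^n$ with $\sum_{\nu\in\mathbb Z^n}\chi(x-\nu)=1$. For $t=0,1,\dots$ put $\chi_{t,\nu}(x)=\chi(2^tx-\nu)$. Whenever the support of $\chi_{t,\nu}$ meets $E$, choose a point $p(t,\nu)$ in the intersection. Summing over these finitely many $\nu$, define

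$$T_tb=\sum_\nu e_{p(t,\nu)}(b)\,\chi_{t,\nu},\qquad T_{t,i}b=\sum_\nu e_{p(t,\nu)}(b)\,\bigl(x_i-p(t,\nu)_i\bigr)\chi_{t,\nu}.$$

Let $h_t\colon S_0\to A$ be the $A$-linear extension of $\rho T_t$, viewed as a map $I\to A$ of degree $1$. Since $T_t1=1$ near $E$, we have $h_t(1)=1$. Hence the chain map

$$\iota_t:=\iota-h_td$$

vanishes on $A\subset I_0$, and by (1) it sends $b\xi_i$ to $\rho(T_{t,i}b)$. Put

$$G_t=\sum_{\alpha+\beta=r-1}\iota_t^{\otimes\alpha}\otimes(h_{t+1}-h_t)\otimes\iota_{t+1}^{\otimes\beta}.$$

As $\iota_td=\iota_{t+1}d=0$ and $(h_{t+1}-h_t)d=\iota_t-\iota_{t+1}$, the sum telescopes:

$$G_td=\iota_t^{\otimes r}-\iota_{t+1}^{\otimes r}.\tag{2}$$

To estimate $G_t$ we use the rescaled norms

$$\|a\|_t=\sum_{|\gamma|\le k}\frac{2^{-t|\gamma|}}{\gamma!}\sup|\partial^\gamma a| .$$

They are submultiplicative, and $\|a\|_0\le2^{tk}\|a\|_t$. Each point lies in the supports of at most $3^n$ of the $\chi_{t,\nu}$, and $|x_i-p(t,\nu)_i|\le2^{1-t}$ on the support of $\chi_{t,\nu}$. So for $s=t,t+1$ we have, with $C$ independent of $t$,

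$$\|T_sb\|_t\le Cq(b),\qquad\|T_{s,i}b\|_t\le C2^{-t}q(b).$$

Each non-zero component of $G_t$ is the $A$-linear extension of an $r$-linear map $B^r\to A$. This map is $\rho$ applied to a product of one factor $(T_{t+1}-T_t)b$ and $r-1$ factors $T_{s,i}b$. With respect to $q$ its norm is therefore at most

$$C'\,2^{tk}\,2^{-t(r-1)}=C'2^{-t}.$$

In the same way the components of $\iota_t^{\otimes r}$ have norm $O(2^{-2t})$. Thus $G=\sum_{t\ge0}G_t$ converges to a continuous $A$-linear map, and (2) gives $Gd=\iota_0^{\otimes r}$. Finally, $\iota_0$ is homotopic to $\iota$. ∎

### 2.2 Whitney functions

For a closed set $E\subset\mathbb R^n$ let $J(E)$ be the ideal of smooth functions that are flat on $E$. The quotient $\mathcal W(E)=C^\infty(\mathbb R^n)/J(E)$ is the Fréchet algebra of *Whitney functions* on $E$. For a manifold $Y$ and a smooth map $f\colon Y\to\mathbb R^n$ put

$$\mathcal W_f=\lim_{L\subset Y\text{ compact}}\mathcal W(f(L)).$$

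Recall (e.g. [BMP96]) that $f$ is *semiproper* if for every compact $K\subset\mathbb R^n$ the set $K\cap f(Y)$ is the image of a compact set. In this case $f(Y)$ is closed, and a partition of unity shows that $\mathcal W_f=\mathcal W(f(Y))$.

For a Fréchet $C^\infty(\mathbb R^n)$-module $F$ consider the Koszul complexes

$$\mathcal K^j(Y,F)=C^\infty(Y^{j+1},F)[\xi_i^a]_{1\le i\le n,\ 0\le a\le j},\qquad d\xi^a_i=x_i-f_i(y_a).$$

They form a cosimplicial complex. For $F=C^\infty(\mathbb R^n)$ this is the usual model for the functions on the derived Čech nerve $Y_j=Y\times_{\mathbb R^n}\dots\times_{\mathbb R^n}Y$ ($j+1$ factors).

We use two standard facts. First, $C^\infty(Y^j,F)=F\widehat\otimes C^\infty(Y)^{\widehat\otimes j}$, and this functor of $F$ is exact and preserves countable products (e.g. [Tr67, Ch. 43, 44, 50, 51]). Second, the Mittag-Leffler theorem (e.g. [We03, §3.2]): a tower of Banach spaces $F_m$ has $\lim^1F_m=0$ if, for every $m$, the image of $F_{m+2}$ in $F_m$ is dense in the image of $F_{m+1}$.

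**Lemma 1.** *Let $L\subset Y$ be compact, and let $A$ have order $\le k$ and support in $f(L)$. Then $A\to\operatorname{Tot}\mathcal K^\bullet(Y,A)$ is a quasi-isomorphism.*

*Proof.* Take $B=C^\infty(Y)$, and let $e_p$ be evaluation at a point of $L$ over $p$. Then $\mathcal K^\bullet(Y,A)=S^{\otimes(\bullet+1)}$.

For an algebra $S$ in a stable symmetric monoidal $\infty$-category with unit $A$, the fibres of $A\to\operatorname{Tot}_jS^{\otimes(\bullet+1)}$ form the tower $I^{\otimes(j+1)}$, with transition maps $\mathrm{id}\otimes\iota$ [MNN17, Prop. 2.14]. We apply this to bounded complexes of modules $A\widehat\otimes V$ up to chain homotopy. By Proposition 1 any $k+2$ consecutive transition maps compose to a null-homotopic map. So the homotopy limit of the underlying complexes of vector spaces is zero. ∎

**Lemma 2.** *For each $j$ the map $\mathcal K^j(Y,C^\infty(\mathbb R^n))\to\mathcal K^j(Y,\mathcal W_f)$ is a quasi-isomorphism.*

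*Proof.* Let $U\subset Y$ be open and let $E\supset f(U)$ be closed. The space $C^\infty(U^{j+1},J(E))$ consists of the smooth functions on $\mathbb R^n\times U^{j+1}$ that are flat on $E\times U^{j+1}$. Multiplication by

$$|x-f(y_0)|^2\ \ge\ \operatorname{dist}(x,E)^2$$

is bijective on this space, and it is null-homotopic on the Koszul complex. Hence $\mathcal K^j(U,J(E))$ is acyclic, and $\mathcal K^j(U,C^\infty(\mathbb R^n))\to\mathcal K^j(U,\mathcal W(E))$ is a quasi-isomorphism.

Now let $U$ be relatively compact, and let $E$ run through the images of a compact exhaustion of $Y$. The transition maps are surjective, so we may pass to the limit and replace $\mathcal W(E)$ by $\mathcal W_f$. Thus the cone of our map is acyclic over each of the open sets $U^{j+1}$, and these cover $Y^{j+1}$. Its differential is $C^\infty(Y^{j+1})$-linear, so a partition of unity finishes the proof. ∎

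**Theorem 1.** *For every smooth map $f\colon Y\to\mathbb R^n$ from a manifold there is an equivalence of $C^\infty(\mathbb R^n)$-algebras*

$$\operatorname{Tot}C^\infty(Y_\bullet)\simeq\mathcal W_f .$$

*In particular the left side is concentrated in degree $0$. If $f$ is semiproper, it is the algebra of Whitney functions on $f(Y)$.*

*Proof.* Let $L_m$ be a compact exhaustion of $Y$. Let $F_m$ be the Banach algebra obtained by completing $C^\infty(\mathbb R^n)$ in the seminorm

$$a\mapsto\inf\{\|a'\|_{C^m}: a'-a\in J(f(L_m))\}.$$

It has order $\le m$ and support in $f(L_m)$. These seminorms define the topology of $\mathcal W_f$, and the maps $F_{m+1}\to F_m$ have dense image. So we have an exact sequence

$$0\to\mathcal W_f\to\prod_m F_m\to\prod_m F_m\to0 .$$

The functor $\operatorname{Tot}\mathcal K^\bullet(Y,-)$ is exact and preserves countable products. By Lemma 1, $\mathcal W_f\to\operatorname{Tot}\mathcal K^\bullet(Y,\mathcal W_f)$ is therefore a quasi-isomorphism. Now apply Lemma 2. ∎

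Let $\delta$ be the alternating sum of the coface maps.

**Corollary 1.** *Let $f$ be semiproper. A function $g\in C^\infty(Y)$ equals $G\circ f$ for some $G\in C^\infty(\mathbb R^n)$ if and only if there are elements $\omega_j\in\mathcal K^j(Y,C^\infty(\mathbb R^n))$ of degree $j$ with*

$$\omega_0=g,\qquad d\omega_{j+1}=\delta\omega_j\quad(j\ge0).$$

*Proof.* Up to signs, such a sequence is a $0$-cycle of the total complex. By Theorem 1 it is homologous to some $G$. Then $g-G$ is a boundary in $\mathcal K^0$, which means that $g=G\circ f$. Conversely, if $g=G\circ f$, then $g-G=d\beta$ by Hadamard's lemma. Adding the total differential of $\beta$ to the cycle $G$ gives the sequence. ∎

The $\omega_j$ play the role of divided differences of $g$ with respect to $f$. Ordinary fibre products see only $\omega_1$, and this is not enough.

**Example 1.** Let $f(y)=\operatorname{sgn}(y)e^{-1/y^2}$, a smooth homeomorphism $\mathbb R\to(-1,1)$. The smooth function $g=f|f|$ is not a smooth function of $f$. Put $u_a=|f(y_a)|$. Let $w=u_0u_1/(u_0+u_1)$ where $y_0y_1<0$, and $w=0$ elsewhere. Then

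$$g(y_0)-g(y_1)=\bigl(f(y_0)-f(y_1)\bigr)(u_0+u_1-2w).$$

With $\mu=\min(|y_0|,|y_1|)$, each derivative of $w$ is $O(\mu^{-N}e^{-1/\mu^2})$ near the axes for some $N$. So $w$ is smooth. Thus $g$ satisfies the descent condition on the ordinary fibre product of $C^\infty$-schemes, but does not descend.

## 3 Complete quasi-coherent sheaves

Let $\mathcal D$ be the stable symmetric monoidal $\infty$-category obtained by stabilizing simplicial locally separable complete bornological spaces [BK17, §2]. The space $\ell^1=\ell^1(\mathbb N)$ is a compact generator, and $M$ is connective if and only if the spectrum $\operatorname{Hom}(\ell^1,M)$ is. Locally separable complete bornological spaces form a full subcategory of the heart, and $\otimes$ is the left derived functor of $\widehat\otimes$. Complexes of separable Banach spaces map to $\mathcal D$ by a lax symmetric monoidal functor. Such a complex is $b$-connective if and only if it is algebraically exact in degrees $<b$.

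Let $\mathrm{Alg}$ be the $\infty$-category of connective commutative algebras in $\mathcal D$. For $R\in\mathrm{Alg}$ let $\underline R$ be the underlying simplicial $\mathbb R$-algebra and $\operatorname{Spec}R=\operatorname{Map}(R,-)$. For an accessible functor $F$ from $\mathrm{Alg}$ to spaces put

$$\operatorname{QCoh}(F)=\lim_{\operatorname{Spec}R\to F}\operatorname{Mod}(R).$$

**Definition 2.** (E.g. [CaS19], [St23].) The $\infty$-category of *derived manifolds* is opposite to that of the compact simplicial $C^\infty$-rings. A derived manifold $Z$ is *standard* if $C^\infty(Z)$ is a dg algebra $C^\infty(\mathbb R^n)[\eta]$, freely generated over $C^\infty(\mathbb R^n)$ by finitely many variables $\eta$ of positive degree.

We recall the following from [CaS19], [Nu18], [St23]. Derived manifolds have finite limits and contain manifolds, with transverse fibre products preserved. Attaching a cell of positive dimension to a $C^\infty$-ring attaches the same cell to the underlying algebra, and every derived manifold is a retract of a standard one. The space of points $|Z|$ is homeomorphic to a closed subset of some $\mathbb R^n$, and $Z\mapsto|Z|$ preserves fibre products. Open subsets of $|Z|$ define derived manifolds, their inclusions are monomorphisms, and $C^\infty$ is a sheaf on $|Z|$.

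### 3.1 Elements of finite order

Let $\mathcal O(\mathbb R^n)$ be $C^\infty(\mathbb R^n)$ with the precompact bornology. Flatness of nuclear Fréchet spaces and Hadamard's lemma give

$$\mathcal O(\mathbb R^n)\otimes\mathcal O(\mathbb R^{n'})\simeq\mathcal O(\mathbb R^{n+n'}),\qquad\mathcal O(\mathbb R)\otimes_{\mathbb R[x]}\mathcal O(\mathbb R)\simeq\mathcal O(\mathbb R)$$

in $\mathcal D$ (see [BKK24, §5.3]). Hence $\mathbb R^n\mapsto\operatorname{Map}(\mathcal O(\mathbb R^n),R)$ is a simplicial $C^\infty$-ring $R^{\rm sm}$, and it is a union of components of $\underline R$. The bornological ring $\mathcal O(Z)$ that [BK17] attaches to $C^\infty(Z)$ is characterized by

$$\operatorname{Map}(\mathcal O(Z),R)=\operatorname{Map}(C^\infty(Z),R^{\rm sm}).$$

In particular $\mathcal O$ takes fibre products to tensor products.

For $m\ge1$ let $Q_m=[-m,m]^n$. Let $A_m=A^{(n)}_m$ be the $n$-th $\widehat\otimes$-power of the Sobolev algebra $W^{m,1}([-m,m])$. Its norm is equivalent to the sum of the $L^1(Q_m)$-norms of the derivatives of order $\le m$ in each variable. For $V=\mathbb R$ or $\ell^1$ there are bounded inclusions

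$$C^{nm}(Q_m,V)\subset A_m\widehat\otimes V\subset C^{m-1}(Q_m,V).\tag{3}$$

So the pro-algebra $(A_m)_m$ is isomorphic to $(C^m(Q_m))_m$, and is functorial for smooth maps $\mathbb R^n\to\mathbb R^{n'}$.

We use $A_m$ because it is isomorphic to an $L^1$-space. Thus $A_m\widehat\otimes-$ is exact on Banach spaces, and agrees on them with $A_m\otimes-$. It follows that

$$R^{\rm fin}\colon\ \mathbb R^n\longmapsto\operatorname{colim}_m\operatorname{Map}(A^{(n)}_m,R)$$

preserves finite products. It is a simplicial $C^\infty$-ring mapping to $R^{\rm sm}$.

**Lemma 3.** *The map $R^{\rm fin}\to\underline R$ is an inclusion of components.*

*Proof.* Write $W_m=A_m^{(1)}$. We must show that the diagonal of this map is an equivalence. It suffices to show that the multiplications $W_m\otimes_{\mathbb R[x]}W_m\to W_m$ form an isomorphism of pro-algebras.

The source is the cofibre of the injective operator $x_1-x_2$ on $A^{(2)}_m$, so it lies in the heart of $\mathcal D$. The multiplication is split surjective, with kernel $D_m/(x_1-x_2)A_m^{(2)}$. Here $D_m\subset A_m^{(2)}$ consists of the functions vanishing on the diagonal. By (3) and Hadamard's lemma, division by $x_1-x_2$ is a bounded map $D_{2m+2}\to C^{2m}(Q_m)\subset A^{(2)}_m$. So the kernels form a pro-zero system. ∎

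We say that the elements of $R^{\rm fin}$ have *finite order*. This is a derived form of the notion of a generalized scalar operator with real spectrum [CF68].

**Definition 3.** For a derived manifold $Z$ put $\widehat Z(R)=\operatorname{Map}(C^\infty(Z),R^{\rm fin})$. The category of *complete quasi-coherent sheaves* on $Z$ is $\operatorname{QCoh}(\widehat Z)$.

**Proposition 2.** *The functor $Z\mapsto\widehat Z$ preserves finite limits. If $a_1,\dots,a_n$ generate the $C^\infty$-ring $\pi_0C^\infty(Z)$, then $\widehat Z$ is the subfunctor of $\operatorname{Spec}\mathcal O(Z)$ on which the $a_i$ have finite order, so that*

$$\widehat Z=\operatorname{colim}_m\operatorname{Spec}\bigl(\mathcal O(Z)\otimes_{\mathbb R[x_1,\dots,x_n]}A_m\bigr).$$

*If $Z$ is standard, then $\mathcal O(Z)=\mathcal O(\mathbb R^n)[\eta]$ and $\widehat Z=\operatorname{colim}_m\operatorname{Spec}A_m[\eta]$.*

*Proof.* The first claim is clear. The second holds because $R^{\rm fin}\subset R^{\rm sm}$ is a $C^\infty$-subring and a union of components.

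To extend a map over a cell of positive dimension is to choose a null-homotopy, and null-homotopies in $R^{\rm sm}$ and in $\underline R$ are the same. This gives $\mathcal O(Z)=\mathcal O(\mathbb R^n)[\eta]$. Finally $\mathcal O(\mathbb R^n)\otimes_{\mathbb R[x]}A_m=A_m$, since $A_m$ is an algebra over the idempotent $\mathbb R[x]$-algebra $\mathcal O(\mathbb R^n)$. ∎

### 3.2 Direct images with proper support

Let $P=\mathbb R[x_1,\dots,x_n]$, and let $a\colon P\to R$ be a morphism in $\mathrm{Alg}$. Let $U_a\subset\operatorname{Spec}R$ be the subfunctor on which the $a(x_i)$ have finite order. We have an adjunction

$$j^*\colon\operatorname{Mod}(R)\rightleftarrows\operatorname{QCoh}(U_a)\colon j_*,\qquad j^*M=(M\otimes_PA_m)_m,\qquad j_*N=\lim_mN_m .$$

We call $j^*$ *completion*. Let $A_m^\vee$ be the internal dual of $A_m$ in $\mathcal D$. Then $\mathcal E'=\operatorname{colim}A_m^\vee$ is the space of compactly supported distributions on $\mathbb R^n$. Put $\Gamma_a=R\otimes_P\mathcal E'[-n]$.

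**Proposition 3.** *The functor $j^*$ has a fully faithful left adjoint $j_!$, and $j_!j^*\simeq\Gamma_a\otimes_R-$. For two tuples $a,a'$ we have $\Gamma_{(a,a')}\simeq\Gamma_a\otimes_R\Gamma_{a'}$.*

*Proof.* Since $C^\infty(\mathbb R^n)$ is nuclear, $A_{m'}\to A_m$ is a nuclear operator for $m'\gg m$. It therefore comes from a morphism $\mathbb R\to A_{m'}^\vee\otimes A_m$. Contraction with this morphism gives maps $\underline{\operatorname{Hom}}(A_{m'}^\vee,M)\to M\otimes A_m$, natural in $M$. They show that

$$M\otimes A_m\longrightarrow\underline{\operatorname{Hom}}(A_m^\vee,M)$$

is a pro-equivalence of functors of $M$ (cf. [CS22, Lecture VIII]).

Now $M\otimes_PA_m$ is obtained from $M\otimes A_m$ by a finite Koszul complex, which is self-dual up to the shift $[n]$. This has two consequences:

(a) For any diagram $M_\alpha$, the cofibres of $(\lim M_\alpha)\otimes_PA_m\to\lim(M_\alpha\otimes_PA_m)$ form a pro-zero tower in $\mathcal D$.

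(b) $j_*j^*M\simeq\underline{\operatorname{Hom}}_P(\mathcal E',M)[n]\simeq\underline{\operatorname{Hom}}_R(\Gamma_a,M)$.

Put $R_m=R\otimes_PA_m$. As $U_a\to\operatorname{Spec}R$ is a monomorphism, $\operatorname{Spec}R_l=\operatorname{colim}_m\operatorname{Spec}(R_m\otimes_RR_l)$. Hence every $N\in\operatorname{QCoh}(U_a)$ satisfies

$$\lim_m(N_m\otimes_PA_l)\simeq N_l.\tag{4}$$

Let $C$ be the cofibre of $j^*j_*N\to N$. By (a) and (4) the tower $(C_m)_m$ is pro-zero in $\mathcal D$. By the Koszul filtration so is $(C_m\otimes_PA_l)_m$, and (4) gives $C_l=0$. Thus $j_*$ is fully faithful.

By (b) it follows that $j^*$ preserves limits, so it has a left adjoint $j_!$. This is fully faithful because $j_*$ is, and $j_!j^*$ is the left adjoint of the functor in (b). Finally, (a) shows that $j_*j^*$ for $(a,a')$ is the composite of the corresponding functors for $a$ and for $a'$. Passing to left adjoints gives the last claim. ∎

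**Theorem 2.** *Every morphism $f\colon Y\to X$ of derived manifolds gives adjoint pairs $(f^*,f_*)$ and $(f_!,f^!)$ between $\operatorname{QCoh}(\widehat X)$ and $\operatorname{QCoh}(\widehat Y)$, compatible with composition. There are natural equivalences*

$$f_!(N\otimes f^*M)\simeq f_!N\otimes M,\qquad g^*f_!\simeq f'_!\,g'^*,$$

*where $g\colon X'\to X$ is any morphism, and $f',g'$ are the projections of $Y'=Y\times_XX'$ to $X'$ and $Y$.*

*Proof.* By Propositions 2 and 3, $j_!$ identifies $\operatorname{QCoh}(\widehat Z)$ with the *torsion* $\mathcal O(Z)$-modules, i.e. those of the form $\Gamma_Z\otimes_{\mathcal O(Z)}M$ with $\Gamma_Z=j_!\mathcal O$. Under this identification the tensor product is that of modules, and $f^*M=M\otimes_{\mathcal O(X)}\Gamma_Y$.

A set of generators for $Y$ remains one if we add the pullbacks of generators for $X$. So $\Gamma_Y\simeq\Gamma_X\otimes_{\mathcal O(X)}\Gamma_Y$, and restriction of scalars along $\mathcal O(X)\to\mathcal O(Y)$ preserves torsion modules. We define $f_!$ to be this restriction. Both $f^*$ and $f_!$ preserve colimits, so they have right adjoints.

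Both sides of the projection formula are $N\otimes_{\mathcal O(X)}M$. Generators for $Y$ and for $X'$ together give generators for $Y'$, so $\Gamma_{Y'}\simeq\Gamma_Y\otimes_{\mathcal O(X)}\Gamma_{X'}$. Hence both sides of the base change formula send $N$ to $N\otimes_{\mathcal O(X)}\Gamma_{X'}$. ∎

For example, the map from $\mathbb R^n$ to a point has $f_!\mathcal O=\mathcal E'[-n]$.

### 3.3 Coherent sheaves

In [BK17] it is proposed that coherent sheaves should be modules of finite presentation in a homotopical sense, and should include Banach bundles. We allow resolutions of infinite length, so that $R\otimes V$ is coherent for every separable Banach space $V$.

**Definition 4.** A module over $R\in\mathrm{Alg}$ is *coherent* if it can be built from $0$ by attaching one cell $R\otimes\ell^1[i]$ for each $i\ge i_0$, for some $i_0\in\mathbb Z$. We write $\operatorname{Coh}(Z)$ for the category of coherent $\mathcal O(Z)$-modules. An object $N\in\operatorname{QCoh}(\widehat Z)$ is *levelwise coherent* if its value $N_R$ on each $\operatorname{Spec}R\to\widehat Z$ is coherent.

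The category $\operatorname{Mod}(R)$ is that of modules over the connective ring spectrum $\operatorname{End}(R\otimes\ell^1)$, and $\ell^1\oplus\ell^1\cong\ell^1$. So coherent modules are the almost perfect modules of [Lu17, §7.2.4]. They are closed under cones and retracts. A module $N$ is coherent if and only if it is bounded below and $\operatorname{Hom}(N,-)$ preserves filtered colimits of modules that are uniformly bounded above.

A point $z\in|Z|$ gives a map $\operatorname{Spec}\mathbb R\to\widehat Z$, and hence a *fibre* $N_z\in\mathcal D$.

**Lemma 4.** *Let $N$ be levelwise coherent and $b\in\mathbb Z$. The set of $z$ for which $N_z$ is $b$-connective is open. If it is all of $|Z|$, then every $N_R$ is $b$-connective.*

*Proof.* Pulling back along a retraction, we may assume that $Z$ is standard with $n\geq1$. Let $N_m$ be the value of $N$ on $A_m[\eta]$. It is coherent over $A_m$, because $A_m[\eta]$ is finite free over $A_m$ in each degree.

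Fix $m$ and put $m'=nm+2$. Represent $N_{m'}$ by a bounded below complex $(V,d)$ of modules $A_{m'}\widehat\otimes\ell^1$. By (3) and Taylor's formula, $d$ is given by operator-valued functions on $Q_{m'}$ of class $C^{nm}$ in the operator norm.

For $p\in Q_{m'}$ the complex of Banach spaces $V(p)$ is a module over $A_{m'}[\eta]\otimes_{A_{m'}}\mathbb R_p$. This algebra is zero if $p\notin|Z|$. Otherwise its $\pi_0$ is $\mathbb R$, and the base change of $V(p)$ to $\mathbb R$ is $N_p$. Hence $V(p)$ is exact in degrees $<b$ if and only if $p\notin|Z|$ or $N_p$ is $b$-connective.

Suppose that this holds at $p$. We construct near $p$ operator-valued $C^{nm}$-functions $h_i\colon V_i\to V_{i+1}$, for $i<b$, with $dh_i+h_{i-1}d=1$. Given $h_{i-1}$, the operator $\pi=1-h_{i-1}d$ on $V_i$ satisfies

$$d\pi=0,\qquad\pi^2=\pi,\qquad\pi d=d.$$

By exactness, $(d,1-\pi)\colon V_{i+1}\oplus V_i\to V_i$ is surjective at $p$. Projectivity of $\ell^1$ and a Neumann series give a $C^{nm}$ right inverse $(h_i,h')$ near $p$. Applying $\pi$ to $dh_i+(1-\pi)h'=1$ gives $dh_i=\pi$, as required. There are finitely many steps, so this proves openness.

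If exactness holds everywhere on $Q_{m'}$, at each step we patch the right inverses by a partition of unity. By (3) the resulting $h_i$ act on $A_m\widehat\otimes\ell^1$. So $N_m=N_{m'}\otimes_{A_{m'}}A_m$ is $b$-connective. Every $N_R$ is a base change of some $N_m$. ∎

Let $H_m=\operatorname{End}_{A_m}(A_m\widehat\otimes\ell^1)=\operatorname{Hom}(\ell^1,A_m\widehat\otimes\ell^1)$, a Banach algebra. We write $|_m$ for restriction to level $m$. Mollification gives operators $A_{m+1}\to A_{m+2}$ whose composites with restriction to $A_m$ converge in norm to the restriction $A_{m+1}\to A_m$. Therefore

$$\text{the image of }H_{m+2}\text{ in }H_m\text{ is dense in the image of }H_{m+1}.\tag{5}$$

The next lemma is an analogue of Cartan's Theorem A.

**Lemma 5.** *Let $Z$ be standard, and let $N$ be levelwise coherent with connective fibres. There is a map $\mathcal O\otimes\ell^1\to N$ whose cofibre has $1$-connective fibres.*

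*Proof.* By Lemma 4 each $N_m$ is a connective coherent $A_m$-module. So $G_m=\pi_0\operatorname{Hom}(\ell^1,N_m)$ is a cyclic right $H_m$-module, and $G_m=G_{m+1}\otimes_{H_{m+1}}H_m$. Choose generators $\gamma_m$ and write $\gamma_{m+1}|_m=\gamma_mu_m$. The bounded maps $\tau\colon H_{m+1}\to H_m$, $h\mapsto u_m\cdot h|_m$, lift the maps $G_{m+1}\to G_m$.

Fix $l\ge1$. We first construct an element of $\lim G_m$ that generates $G_l$. Let $\varepsilon>0$ and $g_{l+1}=\gamma_{l+1}$. Given $g_{m+1}\in G_{m+1}$ with $m\ge l$, write $g_{m+1}=\gamma_{m+2}|_{m+1}\cdot w$. By (5) we can choose $w'\in H_{m+2}$ with $w'|_m$ arbitrarily close to $w|_m$. Put $g_{m+2}=\gamma_{m+2}w'$. Then

$$g_{m+2}|_m-g_{m+1}|_m=\gamma_me_m,$$

where $e_m\in H_m$ is as small as we wish. We arrange that $\|\tau^{m-k}e_m\|\le2^{-m}\varepsilon$ for $l\le k\le m$. The elements

$$s_k=g_{k+1}|_k+\gamma_k\sum_{m\ge k}\tau^{m-k}e_m\in G_k\qquad(k\ge l)$$

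are compatible, and $s_l=\gamma_l(u_l+e)$ with $\|e\|\le\varepsilon$. Since $\gamma_lu_l$ is a generator, $\gamma_l=\gamma_lu_lv$ for some $v$ independent of $\varepsilon$. Then $s_lv=\gamma_l(1+ev)$, so $s_l$ is a generator when $\varepsilon$ is small. Call this compatible family $s^{(l)}$.

Choose smooth functions $\varphi_l$ on $\mathbb R^n$ with no common zero, whose supports are locally finite and lie in the cubes $Q_l$. Identify $\ell^1$ with $\ell^1(\mathbb N\times\mathbb N)$, with projections $\mathrm{pr}_l$ to $\ell^1$. The sum $\sum_l\varphi_l\,s^{(l)}\mathrm{pr}_l$ is finite in each $G_m$, so it defines an element of $\lim G_m$. By the Milnor sequence it lifts to a map $\mathcal O\otimes\ell^1\to N$. This map is surjective on $\pi_0$ of the fibre at $z$ as soon as some $\varphi_l(z)\ne0$, hence everywhere. ∎

**Theorem 3.** *Completion embeds $\operatorname{Coh}(Z)$ fully faithfully in $\operatorname{QCoh}(\widehat Z)$. An object is the completion of a $b$-connective coherent module if and only if it is levelwise coherent and all its fibres are $b$-connective.*

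*Proof.* Both claims pass to retracts, so let $Z$ be standard. Coherent $\mathcal O(Z)$-modules are coherent over $\mathcal O(\mathbb R^n)$. For the first claim it is therefore enough to show that

$$M\simeq\lim_m M\otimes_{\mathcal O(\mathbb R^n)}A_m$$

for coherent $\mathcal O(\mathbb R^n)$-modules $M$. A sequential limit lowers connectivity by at most one. So we may replace $M$ by its skeleta, and then by $\mathcal O(\mathbb R^n)\otimes\ell^1$.

By (5), $\lim^1H_m=0$. It remains to see that $\lim H_m=\operatorname{Hom}(\ell^1,\mathcal O(\mathbb R^n)\otimes\ell^1)$. An element of $\lim H_m$ is a sequence that is bounded in each $\ell^1(A_m)$, say by $c_m\geq1$. It is then bounded in $\ell^1(F)$, where $F\subset C^\infty(\mathbb R^n)$ is the Banach space with norm $\sum_m2^{-m}c_m^{-1}\|\cdot\|_{A_m}$. The unit ball of $F$ is bounded in $C^\infty(\mathbb R^n)$, hence precompact. This gives the required equality.

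In the second claim the conditions are clearly necessary. Suppose that $N$ satisfies them, and put $M_{b-1}=0$. Assume we have a finite cell module $M_{i-1}$ and a map $j^*M_{i-1}\to N$ whose cofibre $C$ has $i$-connective fibres. Lemma 5 gives a map $\mathcal O\otimes\ell^1[i]\to C$. By full faithfulness its boundary defines a cell attachment $M_{i-1}\to M_i$. We obtain a map $j^*M_i\to N$ whose cofibre has $(i+1)$-connective fibres. By Lemma 4 the completion of $\operatorname{colim}M_i$ is $N$. ∎

From now on we regard $\operatorname{Coh}(Z)$ as a subcategory of $\operatorname{QCoh}(\widehat Z)$. In particular the unit of $\operatorname{QCoh}(\widehat Z)$ satisfies

$$\operatorname{End}(\mathcal O)=C^\infty(Z).\tag{6}$$

**Definition 5.** An object of $\operatorname{QCoh}(\widehat Z)$ is a *vector bundle* if locally on $|Z|$ it is a finite sum of copies of $\mathcal O$. It is a *perfect complex* if locally it is obtained from $\mathcal O$ by finitely many shifts and cones. We denote these full subcategories by $\operatorname{Vect}(Z)$ and $\operatorname{Perf}(Z)$.

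By (6) and descent for open covers (Corollary 2 below), these are the usual categories of locally free and locally perfect modules over the sheaf $C^\infty$ on $|Z|$.

**Proposition 4.** *Let $N$ be levelwise coherent, and suppose that its fibres near $z$ have homotopy in a fixed finite range of degrees. If $N_z$ is a finite sum of shifts of $\mathbb R$, then $N$ is perfect near $z$. If moreover $N_z$ lies in degree $0$, then $N$ is a vector bundle near $z$.*

*Proof.* We use induction on $\dim\pi_*N_z$. If $N_z=0$, apply the first part of Lemma 4 with $b$ above the given range. All fibres near $z$ vanish, and by the second part $N$ vanishes near $z$.

Otherwise let $c$ be minimal with $\pi_cN_z\ne0$. By Lemma 4 and Theorem 3, after shrinking $Z$ we may assume that $N$ is the completion of a $c$-connective module $M$. The map $M\to N_z$ has $c$-connective fibre, so a non-zero element of $\pi_cN_z$ lifts to $\mathcal O[c]\to N$. The cofibre satisfies the hypotheses with smaller dimension.

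If $N_z$ lies in degree $0$, this exhibits $N$ near $z$ as an iterated extension of copies of $\mathcal O$. The extensions split by (6). ∎

## 4 Descent

### 4.1 Descendable covers

**Definition 6.** (E.g. [Ma16, §3.3].) A morphism $R\to S$ in $\mathrm{Alg}$ is *descendable* if some tensor power of its fibre $I\to R$ is null. A map of functors $F'\to F$ is a *descendable cover* if for every $\operatorname{Spec}R\to F$ there are finitely many $R$-algebras $S_\alpha$ such that $R\to\prod S_\alpha$ is descendable and each $\operatorname{Spec}S_\alpha\to F$ lifts to $F'$.

Descendable morphisms are stable under base change and composition, and satisfy $\operatorname{Mod}(R)\simeq\operatorname{Tot}\operatorname{Mod}(S^{\otimes(\bullet+1)})$ (loc. cit.). So $\operatorname{Mod}$ is a sheaf for the topology they generate. Consequently $\operatorname{QCoh}$ satisfies descent along every descendable cover, and these covers are stable under base change.

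**Proposition 5.** *Let $X$ be a manifold and $f_\alpha\colon Y_\alpha\to X$ a family of maps from derived manifolds. Suppose that every compact subset of $X$ lies in a finite union of images of compact subsets of the $|Y_\alpha|$. Then $\coprod\widehat Y_\alpha\to\widehat X$ is a descendable cover.*

*Proof.* First let $X=\mathbb R^n$. It is enough to consider the maps $\operatorname{Spec}A_m\to\widehat X$. Choose finitely many compact sets $L_\alpha\subset|Y_\alpha|$ whose images cover $Q_m$. Let $B=\prod C(L_\alpha)$ be the algebra of continuous functions on their disjoint union, and let $f_i\in B$ be the pullback of $x_i$. Evaluations at chosen preimages satisfy (1) for $E=Q_m$. By (3), $A_m$ has order $\le nm$ and support in $Q_m$.

So Proposition 1 applies to

$$S=\prod S_\alpha,\qquad S_\alpha=(A_m\widehat\otimes C(L_\alpha))[\xi].$$

The map from the derived tensor power of $I$ to $A_m$ factors through the tensor power used there. Hence $A_m\to S$ is descendable in $\mathcal D$.

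Every continuous function on $L_\alpha$ has finite order, so $C(L_\alpha)^{\rm fin}$ is $C(L_\alpha)$ with its usual $C^\infty$-structure. Restriction of functions $C^\infty(Y_\alpha)\to C(L_\alpha)$ therefore gives a point of $\widehat Y_\alpha(S_\alpha)$. Its image in $\widehat X(S_\alpha)\subset\underline{S_\alpha}^{\,n}$ is $(f_i)$, and the $\xi_i$ provide a path from it to $(x_i)$. By Lemma 3 this path lies in $\widehat X(S_\alpha)$. So we have the required lift.

In general embed $X$ as a closed submanifold of $\mathbb R^n$, with a tubular neighbourhood $U\to X$. Every compact subset of $\mathbb R^n$ is the union of a compact subset of $U$ and a compact subset of $\mathbb R^n\setminus X$. So the family consisting of $\mathbb R^n\setminus X$ and the $Y_\alpha\times_XU$ satisfies the hypothesis over $\mathbb R^n$. Its base change to $X$ consists of $\emptyset$ and the $Y_\alpha$. As $\widehat\emptyset=\operatorname{Spec}0$, the claim follows from Proposition 2. ∎

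An open cover of a derived manifold is pulled back from an open cover of some $\mathbb R^n$. This gives the following.

**Corollary 2.** *Complete quasi-coherent sheaves satisfy descent for open covers of derived manifolds.*

We also need coherence to be local for descendable covers.

**Lemma 6.** *Let $R\to S$ be descendable, and let $N$ be an $R$-module such that $N\otimes_RS$ is coherent over $S$. Then $N$ is coherent.*

*Proof.* Put $S^i=S^{\otimes_R(i+1)}$. For some $k$, the module $R$ is a retract of $\operatorname{Tot}_kS^\bullet$. So every module $M$ is naturally a retract of $\operatorname{Tot}_k(M\otimes_RS^\bullet)$. Since $\operatorname{Tot}_k$ lowers connectivity by at most $k$, the module $N$ is bounded below.

Now let $M$ have no homotopy above degree $b$, and put

$$T(M)=\operatorname{Tot}_k\tau_{\le b+k}(M\otimes_RS^\bullet).$$

The map $\operatorname{Tot}_k(M\otimes_RS^\bullet)\to T(M)$ has $(b+1)$-connective fibre. So the retraction onto $M$ factors naturally through $T(M)$. Hence $\operatorname{Hom}_R(N,M)$ is a natural retract of

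$$\operatorname{Tot}_k\operatorname{Hom}_{S^\bullet}\bigl(N\otimes_RS^\bullet,\ \tau_{\le b+k}(M\otimes_RS^\bullet)\bigr).$$

Each $N\otimes_RS^i$ is coherent, so this expression preserves filtered colimits of such $M$. ∎

### 4.2 Quotient maps

**Lemma 7.** *For a morphism $f\colon Y\to X$ of derived manifolds, $|Y|\to|X|$ is a quotient map if and only if every compact subset of $|X|$ lies in the image of a compact set. This property is stable under base change.*

*Proof.* The second condition implies the first, because a subset of $|X|$ is closed when its intersections with compact sets are closed. It is clearly stable under base change.

Suppose that $f$ is surjective and the second condition fails. Choose a compact exhaustion $L_i\subset\operatorname{int}L_{i+1}$ of $|Y|$. After passing to a subsequence, we find points

$$x_i\notin f(L_i),\qquad x_i\to x\in f(L_1).\tag{7}$$

The set $\{x_i\}$ is not closed. Its preimage is closed, since it meets each $L_i$ in only finitely many fibres. So $f$ is not a quotient map. ∎

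**Theorem 4.** *Let $f\colon Y\to X$ be a morphism from a derived manifold to a manifold, with derived Čech nerve $Y_\bullet$. Let $\mathcal C(Z)$ denote any one of*

$$\operatorname{Vect}(Z),\qquad\operatorname{Perf}(Z),\qquad\operatorname{Coh}(Z),\qquad\operatorname{QCoh}(\widehat Z).$$

*The following conditions are equivalent.*

1. *The map $|Y|\to X$ is a quotient map of topological spaces.*
2. *$f$ is an effective epimorphism: $X$ is the colimit of $Y_\bullet$ in derived manifolds.*
3. *$C^\infty(X)\to\operatorname{Tot}C^\infty(Y_\bullet)$ is a quasi-isomorphism.*
4. *$\mathcal C(X)\to\operatorname{Tot}\mathcal C(Y_\bullet)$ is an equivalence.*

*If they hold, then 2, 3 and 4 also hold for the base change of $f$ along any morphism of derived manifolds $X'\to X$. In particular all this applies to every proper surjection onto a manifold.*

*Proof.* Assume 1, and let $f'\colon Y'\to X'$ be a base change of $f$. By Lemma 7 and Propositions 2 and 5, $\widehat{Y'}\to\widehat{X'}$ is a descendable cover with Čech nerve $\widehat{Y'_\bullet}$. This gives 4 for complete quasi-coherent sheaves. Taking endomorphisms of the unit and using (6), we get 3.

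For the other three categories we must show that $N\in\operatorname{QCoh}(\widehat{X'})$ lies in $\mathcal C(X')$ whenever $f'^*N$ lies in $\mathcal C(Y')$. In each case $f'^*N$ is levelwise coherent; for perfect complexes and vector bundles this follows from Lemma 6 applied to an open cover. By Lemma 6 again, $N$ is levelwise coherent. Moreover $N_{f'(y)}=(f'^*N)_y$, and $f'$ is surjective on points.

If $f'^*N$ is coherent, the fibres of $N$ are therefore uniformly bounded below, and $N$ is coherent by Theorem 3. If $f'^*N$ is perfect, its fibres lie in a fixed finite range of degrees over each compact set. By Lemma 7 the same is true of $N$. By Proposition 4, $N$ is perfect, and it is a vector bundle if $f'^*N$ is one.

Each of 3 and 4 implies 2, also over $X'$. Indeed, each implies that the underlying space of $C^\infty(X')$ is the limit of the underlying spaces of $C^\infty(Y'_\bullet)$. Limits of simplicial $C^\infty$-rings are computed on underlying spaces.

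It remains to show that 2 implies 1. If $f$ missed a point $x$, the cone $Y_\bullet\to X$ would factor through the monomorphism $X\setminus\{x\}\to X$. This inclusion would then have a section, which is impossible. So $f$ is surjective.

If $f$ is not a quotient map, choose $L_i$, $x_i$ and $x$ as in (7). Choose smooth functions $\varphi_i\ge0$ on $X$ with $\varphi_i(x_i)=1$ and with support disjoint from $f(L_i)$. Let $Y^{(i)}\subset Y$ be the open part given by $\operatorname{int}L_i$, and $Y^{(i)}_\bullet$ its Čech nerve over $X$. Since $C^\infty$ is a sheaf,

$$\operatorname{Tot}\operatorname{Map}(Y_\bullet,\mathbb R)=\lim_i\operatorname{Tot}\operatorname{Map}(Y^{(i)}_\bullet,\mathbb R).$$

The function $\varphi_1+\dots+\varphi_{i-1}$ defines a component of the $i$-th space on the right. These components are compatible, because $Y^{(i)}\to X$ factors through an open set on which $\varphi_i=0$. So they lift to a point of the limit. By 2 this point comes from some $G\in C^\infty(X)$.

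Evaluating at the points of $Y$ gives $G=\sum_i\varphi_i$ pointwise. Thus $G(x_i)\ge1$ for all $i$, while $G(x)=0$. This contradicts the continuity of $G$. ∎

The theorem is false for the uncompleted categories $\operatorname{Mod}(\mathcal O(Z))$.

**Example 2.** Polar coordinates $(r,\theta)$ give a proper surjection $Y=\mathbb R\times S^1\to\mathbb R^2$. Make $T=\mathbb C((t))$ an $\mathcal O(\mathbb R^2)$-algebra by taking Taylor series at $0$ and substituting $x_1=t$, $x_2=\sqrt{-1}\,t$. In $\mathcal O(Y)\otimes_{\mathcal O(\mathbb R^2)}T$ we have $r^2=x_1^2+x_2^2=0$, while $r\cos\theta=t$ is invertible. So this algebra is zero, and the inverse image functor kills the non-zero module $T$.

It also matters that the map is pulled back from a quotient map onto a manifold.

**Example 3.** Let $C^\infty(Z)=C^\infty(\mathbb R)/(e^{-1/x^2})$. The map from a point to $Z$ is a homeomorphism. Its Čech nerve maps to that of $\{0\}\to\mathbb R$, whose totalization is $\mathbb R[[x]]$ by Theorem 1. So the non-zero function $e^{-1/(2x^2)}$ on $Z$ becomes zero in the totalization, and descent fails.

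### 4.3 Stacks

A *stack* is a sheaf of spaces on derived manifolds with respect to open covers.

**Corollary 3.** *Let $\mathfrak X$ be a stack that is a union of open substacks $[M/G]$, where each $M$ is a derived manifold and each $G$ is a closed subgroup of some $\mathrm{GL}_r(\mathbb R)$. Let $Y'\to X'$ be a base change of a quotient map onto a manifold. Then*

$$\mathfrak X(X')\simeq\operatorname{Tot}\mathfrak X(Y'_\bullet).$$

*This applies to orbifolds, to principal bundles for compact Lie groups, and to the stack of any proper Lie groupoid.*

*Proof.* Call a stack *good* if the conclusion holds for all such $Y'\to X'$. By Theorem 4, derived manifolds and $B\mathrm{GL}_r$ are good.

A union of good open substacks is good. Indeed, fix a point of $\operatorname{Tot}\mathfrak X(Y'_\bullet)$. The preimages of the open substacks are open subsets of $|Y'|$ that are unions of fibres. By Lemma 7 they come from an open cover of $X'$. The ways of descending the given point form a sheaf on $|X'|$. This sheaf is contractible on every member of the cover, hence contractible.

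Next, suppose that $\mathfrak X$ maps to a good stack $\mathfrak X'$, and that $\mathfrak X\times_{\mathfrak X'}T$ is good for every derived manifold $T\to\mathfrak X'$. Comparing fibres over $\mathfrak X'(X')\simeq\operatorname{Tot}\mathfrak X'(Y'_\bullet)$ shows that $\mathfrak X$ is good.

We apply this to $[M/G]\to B\mathrm{GL}_r$. Its base change to $T$ is locally a product of an open part of $T$, an open subset of $\mathrm{GL}_r/G$, and $M$. So it is a union of open derived manifolds and is good. This proves the first claim.

Finally, by the linearization theorem of Weinstein and Zung (see [CrS13]), the stack of a proper Lie groupoid is locally the quotient of an open subset of a representation by a compact Lie group. ∎

## References

[BK17] D. Borisov, K. Kremnizer. *Quasi-coherent sheaves in differential geometry.* arXiv preprint (2017).

[BKK24] O. Ben-Bassat, J. Kelly, K. Kremnizer. *A perspective on the foundations of derived analytic geometry.* arXiv:2405.07936.

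[BM82] E. Bierstone, P. D. Milman. *Composite differentiable functions.* Ann. of Math. 116 (1982).

[BMP96] E. Bierstone, P. D. Milman, W. Pawłucki. *Composite differentiable functions.* Duke Math. J. 83 (1996).

[BS17] B. Bhatt, P. Scholze. *Projectivity of the Witt vector affine Grassmannian.* Invent. Math. 209 (2017).

[CaS19] D. Carchedi, P. Steffens. *On the universal property of derived manifolds.* arXiv:1905.06195.

[CF68] I. Colojoară, C. Foiaş. *Theory of generalized spectral operators.* Gordon and Breach (1968).

[CrS13] M. Crainic, I. Struchiner. *On the linearization theorem for proper Lie groupoids.* Ann. Sci. Éc. Norm. Supér. 46 (2013).

[CS22] D. Clausen, P. Scholze. *Condensed mathematics and complex geometry.* Lecture notes (2022).

[Gl63] G. Glaeser. *Fonctions composées différentiables.* Ann. of Math. 77 (1963).

[Ha14] M. Hairer. *A theory of regularity structures.* Invent. Math. 198 (2014).

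[HLP14] D. Halpern-Leistner, A. Preygel. *Mapping stacks and categorical notions of properness.* arXiv:1402.3204.

[Lu17] J. Lurie. *Higher algebra* (2017).

[Ma16] A. Mathew. *The Galois group of a stable homotopy theory.* Adv. Math. 291 (2016).

[MNN17] A. Mathew, N. Naumann, J. Noel. *Nilpotence and descent in equivariant stable homotopy theory.* Adv. Math. 305 (2017).

[Nu18] J. Nuiten. *Lie algebroids in derived differential topology.* PhD thesis, Utrecht (2018).

[St23] P. Steffens. *Derived $C^\infty$-geometry I: foundations.* arXiv:2304.08671.

[Tr67] F. Trèves. *Topological vector spaces, distributions and kernels.* Academic Press (1967).

[We03] J. Wengenroth. *Derived functors in functional analysis.* Lecture Notes in Math. 1810, Springer (2003).

[Wh34] H. Whitney. *Differentiable functions defined in closed sets. I.* Trans. Amer. Math. Soc. 36 (1934).
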